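\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}

\title{\bf Maximum information divergence from\\ naive Bayes models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many product distributions must be mixed in order to approximate every distribution of $n$ bits to within a fixed information divergence $\delta$. There is a sharp threshold at one nat: the answer has order $2^n$ for $\delta<1$ and order $2^n/n$ for $\delta\geq 1$. In the second case we find the exact leading constant. We also show that mixtures with many components are worse approximators than the best exponential families with as many parameters, while mixtures with few, but at least three, components are better.
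\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Delta$ be the simplex of probability distributions on $\{0,1\}^n$, and let $\E_n\subset\Delta$ be the independence model, which consists of all product distributions. The \emph{naive Bayes model}, or latent class model, with $k$ hidden states is
$$\M_{n,k}\,=\,\Big\{\sum_{j=1}^k\lambda_jq_j \,:\, q_j\in\E_n,\ \lambda_j\geq0,\ \sum_{j=1}^k\lambda_j=1\Big\}.$$
Its points are the $2\times\cdots\times2$ probability tensors of nonnegative rank at most $k$, and it has $(n+1)k-1$ parameters. We measure approximation by the information divergence $D(p\parallel q)=\sum_xp(x)\log(p(x)/q(x))$, with the natural logarithm. For a model $\M\subset\Delta$ we put
$$D_\M(p)\,=\,\inf_{q\in\M}D(p\parallel q)\quad\text{and}\quad D(\M)\,=\,\sup_{p\in\Delta}D_\M(p).$$
Our subject is the worst-case error $D(\M_{n,k})$ and its inverse function
$$K(n,\delta)\,=\,\min\{k\,:\,D(\M_{n,k})\leq\delta\}.$$

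\subsection{Related earlier work}
Ay \cite{Ay02} initiated the study of $D(\M)$ for exponential families, and Ay and Knauf \cite{AK06} showed that $D(\E_n)=(n-1)\log2$. Rauh \cite[Theorem 28]{Rau13} proved that every exponential family $\mathcal F\subset\Delta$ of dimension $d$ satisfies
\begin{equation}\label{eq:rauh}
D(\mathcal F)\,\geq\,\log\frac{2^n}{d+1}.
\end{equation}
Equality holds for partition models with blocks of equal size.

For naive Bayes models, Mont\'ufar \cite{Mon13} proved that $K(n,0)=2^{n-1}$, and Seigal and Mont\'ufar \cite{SM18} treated $\M_{3,3}$. To state the general bound, let $\ell$ be the piecewise linear function that interpolates $\log(1/\kappa)$ at $\kappa=1,\frac12,\frac14,\ldots$ and vanishes on $[1,\infty]$. By convexity,
\begin{equation}\label{eq:ell}
\ell(\kappa)\,=\,\max_{r\in\ZZ_{\geq0}}\,(r+2-2^{r+1}\kappa)\log2\qquad\text{for }0<\kappa\leq1.
\end{equation}
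Mont\'ufar, Rauh and Ay \cite{MRA11,MRA13} cut the cube into $k$ subcubes and obtained
\begin{equation}\label{eq:mra}
D(\M_{n,k})\,\leq\,\ell(2k/2^n).
\end{equation}
To our knowledge this has remained the best general estimate. For fixed $\delta$ it gives only $K(n,\delta)=O(2^n)$. In \cite[Section 4]{MRA13} the same authors raise the question of whether hidden variables improve the approximation when the number of parameters is fixed. They leave it open for the models they consider, because they had lower bounds only for exponential families.

\subsection{Preliminaries and summary of results}
We recall the point of view of Alexandr and Ho\c{s}ten \cite{AH25}. For $b\in[0,1]^n$, the distributions with mean vector $b$ form a polytope $Q_b$, called a \emph{logarithmic Voronoi polytope} of $\E_n$ \cite{AH21}. All its points have the same closest point in $\E_n$, namely the product distribution with mean $b$. The divergence is therefore convex on $Q_b$, and in \cite{AH25} its maximization is reduced to a study of vertices. The vertices are the distributions with affinely independent support.

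We break an arbitrary distribution into pieces that have up to $n+1$ atoms and divergence at most one, and we spend one hidden state on each. These pieces are examples of such vertices. For small $k$, we apply a reduction to vertices, in the spirit of \cite{AH25}, to linear submodels of $\M_{n,k}$. The lower bounds need separate, probabilistic arguments. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\to\infty$, and let $k=k(n)$ satisfy $k=o(2^n)$ and $nk/2^n\to\kappa\in(0,\infty]$. Then
$$D(\M_{n,k})\,\longrightarrow\,1+\ell(\kappa).$$
\end{theorem}

In particular, the error stays at one nat over the whole range $2^n/n\leq k=o(2^n)$.

\begin{cor}\label{cor:threshold}
Fix $\delta\geq0$ and let $n\to\infty$.
\begin{itemize}
\item[(a)] If $\delta<1$, then $K(n,\delta)/2^n$ converges to a positive limit.
\item[(b)] If $\delta=1+(r+\vartheta)\log2$ with $r\in\ZZ_{\geq0}$ and $0\leq\vartheta<1$, then
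$$K(n,\delta)\,\sim\,\Big(1-\frac\vartheta2\Big)\frac{2^{n-r}}{n}.$$
\end{itemize}
\end{cor}

We write $U_A$ for the uniform distribution on a set $A$, $h$ for the binary entropy, and $\log_+$ for $\max(\log,0)$. Every $q\in\E_n$ is the law of a point obtained from a \emph{center} $c\in\{0,1\}^n$ by flipping each coordinate $i$ independently with a \emph{flip probability} $t_i\leq\frac12$.

Section \ref{sec:stars} contains the upper bound in Theorem \ref{thm:main}. In Section \ref{sec:layers} we show that $o(2^n)$ hidden states cannot bring the error below one nat in the limit. Section \ref{sec:sparse} supplies the lower bound for $\kappa<1$ and completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:threshold}. Section \ref{sec:linear} deals with arbitrary $k\geq2$. There, Theorem \ref{thm:uniform} determines $D(\M_{n,k})$ up to a triply logarithmic term, and Corollary \ref{cor:compare} answers the question of \cite{MRA13} for naive Bayes models.

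\section{Vertices supported on stars}\label{sec:stars}
A \emph{star} consists of a point of the cube and its $n$ neighbors. It is affinely independent, so every distribution supported on a star is a vertex of its logarithmic Voronoi polytope. The worst vertices have divergence $(n-1)\log2$ from $\E_n$. The case $r=0$ of the next lemma shows that those supported on stars stay at bounded divergence.

\begin{lemma}\label{lem:star}
Let $p\in\Delta$ be supported on $\{0,1\}^r\times\Sigma$, where $\Sigma$ is a star in $\{0,1\}^{n-r}$. Then $p\leq e\,2^rq$ for some $q\in\E_n$. In particular, $D_{\E_n}(p)\leq1+r\log2$.
\end{lemma}
\begin{proof}
By symmetry, let $\Sigma=\{0,e_1,\ldots,e_{n-r}\}$. Put $b_i=\sum_yp(y,e_i)$ and
$$q(y,z)\,=\,2^{-r}\prod_{i=1}^{n-r}\frac{b_i^{z_i}}{1+b_i},$$
with $0^0=1$. Since $\sum b_i\leq1$, we have $\prod(1+b_i)\leq e$. The claim follows from $p(y,0)\leq1$ and $p(y,e_i)\leq b_i$.
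\end{proof}

Let $c_m$ be the least number of stars that cover $\{0,1\}^m$. A Hamming code on as many coordinates as possible shows that $c_m\leq2^{m+1}/(m+1)$. Kabatyanskii and Panchenko \cite{KP88} proved that
\begin{equation}\label{eq:kp}
c_m\,\sim\,2^m/m\qquad\text{as }m\to\infty.
\end{equation}
Stars have been used before to compute dimensions of secant varieties \cite{CGG02,Dra08}, and related coverings appear in work on Boltzmann machines \cite{MR17}. The passage between powers of two in part (b) below follows the pattern of \eqref{eq:mra}.

\begin{prop}\label{prop:upper}
\begin{itemize}
\item[(a)] If $0\leq r\leq n$ and $k\geq c_{n-r}$, then $D(\M_{n,k})\leq1+r\log2$.
\item[(b)] If $0\leq r<n$ and $c\leq k\leq2c$ for $c=c_{n-r-1}$, then $D(\M_{n,k})\leq1+(r+2-k/c)\log2$.
\end{itemize}
\end{prop}
\begin{proof}
The divergence is jointly convex. So for every partition of the cube into at most $k$ blocks $B_j$,
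\begin{equation}\label{eq:blocks}
D_{\M_{n,k}}(p)\,\leq\,\sum_jp(B_j)\,D_{\E_n}\big(p(\,\cdot\mid B_j)\big).
\end{equation}
For (a), partition $\{0,1\}^{n-r}$ into $c_{n-r}$ subsets of stars, multiply each by $\{0,1\}^r$, and apply Lemma \ref{lem:star}.

For (b), start with the $c$ blocks of part (a) for $r+1$. Each has divergence at most $1+(r+1)\log2$. Cut the $k-c$ most probable blocks in half along the first coordinate. These blocks have total probability at least $(k-c)/c$, and the bound for each half is smaller by $\log2$. Now apply \eqref{eq:blocks}.
\end{proof}

\begin{example}[$n=15$]
The Hamming code partitions $\{0,1\}^{15}$ into $2048$ stars, so $D(\M_{15,2048})\leq1$. The bound \eqref{eq:mra} reaches one nat only at $k=6379$, and zero error requires $k=16384$.
\end{example}

\section{Divergence below one nat}\label{sec:layers}
We now show that the factor $e$ in Lemma \ref{lem:star} cannot be avoided. The reason is that a Poisson variable takes any given positive value with probability at most $1/e$. Anticoncentration results of this kind appear in \cite{FKS21}; we prove the version that we need. Let $|x|=\sum x_i$.

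\begin{lemma}\label{lem:layers}
Let $m\geq2$, let $\tau=2^{-16m^2}/m$, and let $S=\{x:|x|\equiv j\bmod m\}$ for some $j$. Then every $q\in\E_n$ satisfies
$$q\big(\{x\in S\,:\,q(x)\leq\tau\}\big)\,\leq\,\frac1e+\frac{34}m.$$
\end{lemma}
\begin{proof}
Let $X$ have law $q$, with center $c$ and flip probabilities $t_i$. Suppose first that $\sum t_i\geq16$. For $t\leq\frac12$ we have $|1-t+te^{\mathrm i\omega}|\leq\exp(-t\sin^2(\omega/2))$. Also $\sin(\pi u)\geq2u$ for $0\leq u\leq\frac12$. Fourier inversion on $\ZZ/m\ZZ$ gives
$$q(S)\,\leq\,\frac1m\sum_{|l|\leq m/2}e^{-64l^2/m^2}\,\leq\,\frac1m+\frac{\sqrt\pi}8\,<\,\frac1m+\frac1e.$$

Now let $\sum t_i<16$. Call coordinate $i$ \emph{small} if $t_i\leq m^{-2}$. At most $16m^2$ coordinates are not small. Hence the points with $q(x)\leq\tau$ in which no small coordinate is flipped have total mass at most $1/m$. By Markov's inequality, the points with at least $m/2$ flips have mass at most $32/m$.

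It remains to consider the event that $X\in S$, that there are fewer than $m/2$ flips, and that some small coordinate is flipped. On this event $|X|$ has at most one possible value. Let $N_+$ and $N_-$ count the small coordinates flipped from $0$ to $1$ and from $1$ to $0$. After conditioning on the coordinates that are not small, the event forces $N_+-N_-=a$ for a fixed integer $a$. By symmetry we may assume $a\geq0$. After conditioning on $N_-$ as well, it forces $N_+=l$ for a fixed $l$, and it is empty unless $1\leq l<m$. With $\lambda=\EE N_+$ we have
\begin{equation}\label{eq:poisson}
\Prob(N_+=l)\,\leq\,\prod_i(1-t_i)\cdot\frac1{l!}\Big(\sum_i\frac{t_i}{1-t_i}\Big)^l\,\leq\,\frac{e^{-\lambda}\lambda^l}{l!}\,(1-\max_it_i)^{-l},
\end{equation}
where $i$ runs over the coordinates that can contribute to $N_+$. Here $e^{-\lambda}\lambda^l/l!\leq e^{-l}l^l/l!\leq1/e$, and $(1-m^{-2})^m\geq1-1/m$. So the probability is at most $1/e+1/m$.
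\end{proof}

\begin{theorem}\label{thm:plateau}
If $k=o(2^n)$, then $\liminf_{n\to\infty}D(\M_{n,k})\geq1$.
\end{theorem}
\begin{proof}
Fix $m$, choose $j$ in Lemma \ref{lem:layers} so that $|S|\geq2^n/m$, and let $p=U_S$. Given $Q=\sum\lambda_iq_i\in\M_{n,k}$, let $S'$ consist of the points $x\in S$ with $q_i(x)\leq\tau$ for all $i$. At most $k/\tau$ points of $S$ are lost, so $p(S')=1-o(1)$ uniformly in $Q$. The lemma gives $Q(S')\leq1/e+34/m$. By the log-sum inequality,
$$D(p\parallel Q)\,\geq\,p(S')\log\frac1{Q(S')}-h(p(S'))\,\geq\,-\log\Big(\frac1e+\frac{34}m\Big)-o(1).$$
Since $m$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The same threshold appears in total variation distance, at $1-1/e$. For $k\geq c_n$, Lemma \ref{lem:star} gives every $p$ a point $Q\in\M_{n,k}$ with $Q\geq p/e$. For $k=o(2^n)$, the proof above gives $p(S')-Q(S')\geq1-1/e-34/m-o(1)$.
\end{remark}

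\section{Divergence of sparse random sets}\label{sec:sparse}
The blocks in Section \ref{sec:stars} are products of a subcube and a star. In this section we show that on a sparse random set no other use of a hidden state is more efficient. The first step explains why subcubes appear.

\subsection{Uniform distributions and the independence model}
A uniform distribution is a product distribution only if its support is a subcube. We need a quantitative form of this fact when the size of the support is not a power of two.

\begin{lemma}\label{lem:dyadic}
Every nonempty $A\subseteq\{0,1\}^m$ satisfies $D_{\E_m}(U_A)\geq\ell(1/|A|)-\log|A|$.
\end{lemma}
\begin{proof}
The function $g(u)=\ell(e^{-u})-u$ on $u\geq0$ has period $\log2$. On $[0,\log2]$ it equals the concave function $2(1-e^{-u})\log2-u$, which vanishes at both ends. Its maximum and its slopes at the ends give
\begin{equation}\label{eq:g}
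g(u)<0.06\quad\text{and}\quad g(u)\leq0.39\,\mathrm{dist}(u,\ZZ\log2).
\end{equation}
Let $X$ have law $U_A$, let $w$ be the product of its marginals, and let $T=D(U_A\parallel w)=D_{\E_m}(U_A)$. We must show $T\geq g(\log|A|)$, so we may assume $T<0.06$. We may also assume $t_i=\Prob(X_i=1)\leq\frac12$ for all $i$. For a set $J$ of coordinates, the chain rule gives
\begin{equation}\label{eq:chain}
T\,\geq\,\EE\,D\big(\text{law of }X_J\text{ given }X_{J^c}\parallel w_J\big).
\end{equation}
Each of these conditional laws is uniform on a subset of $\{0,1\}^J$.

\smallskip\noindent\emph{Step 1: two kinds of coordinates.}
The probability that $X$ lies on an edge of $A$ in direction $i$ is at most $2t_i$. So \eqref{eq:chain} with $J=\{i\}$ gives $T\geq h(t_i)-2t_i\log2$. This concave function exceeds $0.06$ at $0.02$ and at $0.45$. Hence every coordinate belongs to $L=\{i:t_i<0.02\}$ or to $B=\{i:t_i>0.45\}$.

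We claim that $w_L(0)>0.92$. Otherwise some $J\subseteq L$ has $0.9\leq w_J(0)\leq0.92$. A uniform distribution gives the point $0$ either mass $1$ or mass at most $\frac12$. Its divergence from $w_J$ then exceeds $0.08$ or $0.5$, respectively, which contradicts \eqref{eq:chain}. Consequently
$$\eta\,:=\,\Prob(X_L\neq0)\,\leq\,\sum_{i\in L}t_i\,\leq\,-\log0.92\,<\,0.084.$$

\smallskip\noindent\emph{Step 2: the coordinates in $L$.}
Put $a=1/|A|$. We have $T=\sum_x\psi(x)$, where
$$\psi(x)\,=\,U_A(x)\log\frac{U_A(x)}{w(x)}-U_A(x)+w(x)\,\geq\,0.$$
Write $x=(y,z)$ with $y\in\{0,1\}^B$ and $z\in\{0,1\}^L$, and consider the points of $A$ with $z\neq0$. Those with $w(x)\leq a/7$ have $\psi(x)\geq(\log7-1)a\geq0.9a$.

Let $N_y$ be the number of the remaining ones with a given $y$, and suppose $N_y\geq1$. A flip in $L$ divides $w$ by at least $49$, so $w(y,0)>7a$. Therefore
$$\psi(y,0)\,\geq\,\Big(1-\frac{1+\log7}7\Big)w(y,0)\,\geq\,0.57\,w(y,0).$$
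Moreover $N_ya/7\leq\sum_{z\neq0}w(y,z)\leq\frac{0.08}{0.92}w(y,0)$, and so $\psi(y,0)\geq0.9N_ya$. Summing all these contributions gives
\begin{equation}\label{eq:stepL}
T\,\geq\,0.9\eta\,\geq\,0.39\log\frac1{1-\eta}.
\end{equation}

\smallskip\noindent\emph{Step 3: the coordinates in $B$.}
For $i\in B$ define $\theta_i$ by $\tanh\theta_i=1-2t_i<0.1$. Then $\theta_i^2<0.011$ and $\log\cosh\theta_i\geq0.499\,\theta_i^2$. Let $J\subseteq B$, let $A'\subseteq\{0,1\}^J$ have $e^{-v}2^{|J|}$ points, and let $\mu$ be the mean of the vector $((-1)^{y_i})_{i\in J}$ under $U_{A'}$. With Euclidean norms,
\begin{equation}\label{eq:E}
E\,:=\,D(U_{A'}\parallel w_J)\,=\,v+\sum_{i\in J}\log\cosh\theta_i-\langle\theta_J,\mu\rangle\,\geq\,v+0.499\|\theta_J\|^2-\|\theta_J\|\,\|\mu\|.
\end{equation}
Bessel's inequality gives $\|\mu\|^2\leq e^v-1$. Subadditivity of entropy and Pinsker's inequality give $\|\mu\|^2\leq2v$, as in \cite{IMR14}. We claim:
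\begin{equation}\label{eq:claim}
\text{if }\|\theta_J\|\leq0.71\text{ and }E<0.066,\text{ then }\|\theta_J\|<0.66\text{ and }E\geq0.43v.
\end{equation}
Indeed, for $v\geq0.6$ and $0\leq\xi\leq0.71$, the expression $v+0.499\xi^2-\xi\sqrt{2v}$ increases in $v$ and decreases in $\xi$. It exceeds $0.07$ at $(v,\xi)=(0.6,0.71)$. So $v<0.6$, and hence $\|\mu\|^2\leq e^v-1\leq1.38v$. Completing the square in \eqref{eq:E} in the two possible ways gives $E\geq0.154\|\theta_J\|^2$ and $E\geq0.3v$. Thus $\|\theta_J\|<0.66$ and $v<0.22$. Now $\|\mu\|^2\leq1.12v$, and completing the square again gives $E\geq0.43v$. This proves \eqref{eq:claim}.

By \eqref{eq:chain}, every $J$ admits a set $A'$ with $E<0.06$. Adding the coordinates of $B$ one at a time and applying \eqref{eq:claim} after each, we find $\|\theta_B\|<0.66$.

\smallskip\noindent\emph{Step 4: conclusion.}
Take $J=B$ and $A'=\{y:(y,0)\in A\}$. Then $T\geq(1-\eta)E$ by \eqref{eq:chain}, so $E<0.066$. Now \eqref{eq:claim} gives $T\geq0.916\cdot0.43v\geq0.39v$. Since
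$$\log|A|\,=\,|B|\log2-v+\log\frac1{1-\eta},$$
this inequality together with \eqref{eq:g} and \eqref{eq:stepL} yields $g(\log|A|)\leq T$.
\end{proof}

\begin{cor}\label{cor:dyadic}
For $w\in\E_m$ and $r\in\ZZ_{\geq0}$, we have $\sum_y\log_+(2^{r+2}w(y))\leq2^{r+1}\log2$.
\end{cor}
\begin{proof}
Let $A$ be the set of $y$ with $2^{r+2}w(y)>1$, which we may assume is nonempty. The sum equals
$$|A|\big((r+2)\log2-\log|A|-D(U_A\parallel w)\big)\,\leq\,|A|\big((r+2)\log2-\ell(1/|A|)\big).$$
By \eqref{eq:ell}, this is at most $2^{r+1}\log2$.
\end{proof}

\subsection{Product distributions on a sparse set}
Call $q\in\E_n$ \emph{round} if its flip probabilities are multiples of $1/(2n^2)$. There are $e^{O(n\log n)}$ round distributions. Rounding the flip probabilities upwards shows that every $q\in\E_n$ satisfies $q\leq e^{1/n}q'$ for some round $q'$.

The next lemma splits a sparse set into a part of small mass, a part of small size, and a part on which $q$ factors as it does in Lemma \ref{lem:star}.

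\begin{lemma}\label{lem:sparse}
Let $0<\eps<1$ and $\rho=(\eps/12)^{2/\eps}$. For all large $n$ there is a set $S\subseteq\{0,1\}^n$ with $|S|\geq(1-\eps)\rho2^n$ such that every round $q$ admits a partition $S=S_0\sqcup S_1\sqcup S_2$ with the following properties.
\begin{itemize}
\item[(i)] $q(S_0)\leq4\eps$ and $|S_1|\leq2\eps\rho n$.
\item[(ii)] For $x\in S_2$ we have $q(x)=w(y(x))\,\nu_x$. Here $w$ is a product distribution on some cube, $w(y(x))>0$, the map $x\mapsto y(x)$ has fibers of size at most $(1+\eps)\rho n$, and $\sum_{x\in S_2}\nu_x\leq1/e+\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R$ contain each point of the cube independently with probability $\rho$. If $0\leq a_x\leq\tau$ and $\sum a_x\leq1$, then $\EE\exp(\sum_{x\in R}a_x/\tau)\leq e^{2\rho/\tau}$. Since $\rho\leq\eps/4$, this gives
\begin{equation}\label{eq:chernoff}
\Prob\Big(\sum_{x\in R}a_x>\eps\Big)\,\leq\,e^{-\eps/(2\tau)}.
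\end{equation}

\smallskip\noindent\emph{Step 1: light points.}
Call $x$ \emph{light} for $q$ if $q(x)\leq n^{-5/4}$. By \eqref{eq:chernoff} and a union bound, with probability $1-o(1)$ the following holds for every round $q$: the light points of $R$ have $q$-mass at most $\eps$.

The \emph{core} of $q$ is a set of $m=\lceil n^{2/3}\rceil$ coordinates with the largest flip probabilities. The other coordinates form the \emph{fringe}. For large $n$, a point $x$ is light in each of the following cases.
\begin{itemize}
\item[(L1)] At least two fringe coordinates are flipped in $x$. Then $x$ is no more likely than any point with exactly two flips, both in the core, so $q(x)\leq1/\binom m2$.
\item[(L2)] At least $2\log_2n$ coordinates are flipped in $x$. Then $q(x)\leq n^{-2}$.
\item[(L3)] Some fringe coordinate has flip probability above $n^{-1/2}$. Then $q(x)\leq(1-n^{-1/2})^m$ for every $x$.
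\end{itemize}

\smallskip\noindent\emph{Step 2: a fixed center and core.}
Fix a center $c$, a core $C$, and a round product distribution $w$ on $\{0,1\}^C$. Let $(y,0)$ be the point that equals $y$ on the core and $c$ on the fringe. Let $(y,i)$ be obtained from it by flipping the fringe coordinate $i$. List $\{0,1\}^C$ as $y_1,y_2,\ldots$ in a fixed order of nonincreasing weight $w$, and put
$$N_i(d)=\#\{d'\leq d:(y_{d'},i)\in R\}.$$
Let $\zeta_i$ be the least integer $j\geq0$ such that $N_i(d)\leq1+j+\eps d$ for all $d$. Consider three conditions.
\begin{itemize}
\item[(G1)] The points $y$ with $w(y)\leq n^{-3/4}$ and $(y,0)\in R$ have $w$-mass at most $\eps$.
\item[(G2)] For each $y$ with $w(y)>\eps$, at most $(1+\eps)\rho n$ of the points $(y,i)$ lie in $R$.
\item[(G3)] $\sum_i\zeta_i\leq\eps\rho n$.
\end{itemize}
By \eqref{eq:chernoff}, (G1) fails with probability at most $\exp(-\eps n^{3/4}/2)$. By Chernoff's bound, (G2) fails with probability at most $\eps^{-1}\exp(-\eps^2\rho n/3)$.

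For (G3), put $z=\rho^{-1-\eps/2}=12/(\eps\rho)$. Then $1+\rho z\leq\rho^{-\eps}\leq z^\eps$, so $z^{N_i(d)-\eps d}$ is a nonnegative supermartingale in $d$ that starts at $1$. The maximal inequality gives $\Prob(\zeta_i\geq j)\leq z^{-j}$, and therefore $\EE e^{\zeta_i}\leq\sum_{j\geq0}(e/z)^j\leq1+6/z$. The $\zeta_i$ are independent. So (G3) fails with probability at most $\exp(6n/z-\eps\rho n)=\exp(-\eps\rho n/2)$.

\smallskip\noindent\emph{Step 3: the choice of $S$.}
Call $c$ \emph{bad} if one of (G1)--(G3) fails for some pair $(C,w)$. There are only $\exp(O(n^{2/3}\log n))$ such pairs, so a given $c$ is bad with probability $\exp(-\Omega(n^{3/4}))$. Let $S$ be obtained from $R$ by deleting all points within Hamming distance $2\log_2n$ of a bad center. A ball of this radius has $\exp(O(\log^2n))$ points, so the expected number of deleted points is $o(2^n)$. Hence we can fix $R$ so that $|S|\geq(1-\eps)\rho2^n$ and the conclusion of Step 1 holds.

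\smallskip\noindent\emph{Step 4: the partition.}
Let $q$ be round. If its center is bad, then all points of $S$ are light by (L2). The same is true in case (L3). In both cases we take $S_0=S$.

Otherwise let $w$ be the marginal of $q$ on its core. Then $q(y,0)\leq w(y)$ and $q(y,i)=w(y)\nu_i$, where $\nu_i$ is the probability that $i$ is the only flipped fringe coordinate. The estimate \eqref{eq:poisson} with $l=1$ gives $\sum_i\nu_i\leq e^{-1}(1-n^{-1/2})^{-1}\leq1/e+\eps$.

It suffices to partition $R$ and intersect with $S$. For each fringe coordinate $i$, list the points $(y_d,i)$ of $R$ by increasing $d$. Put the first one in $S_2$ if its weight $w(y_d)$ exceeds $\eps$, and in $S_0$ otherwise. Put the next $\zeta_i$ in $S_1$. Also put in $S_1$ the at most $n^{3/4}$ points $(y,0)\in R$ with $w(y)>n^{-3/4}$. All other points of $R$ go to $S_0$.

Property (ii) follows from (G2), because $S_2$ contains at most one point for each $i$. The bound on $|S_1|$ follows from (G3). The set $S_0$ has four parts, each of $q$-mass at most $\eps$.
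\begin{itemize}
\item The points with at least two fringe flips are light by (L1).
\item The points $(y,0)$ are covered by (G1).
\item The first points of the lists have mass at most $\eps\sum_i\nu_i\leq\eps$.
\item After the first $1+\zeta_i$ points of list $i$ are removed, at most $\eps d$ of the remaining points have index at most $d$, for every $d$. Since $w(y_d)$ is nonincreasing, summation by parts bounds their total weight $w$ by $\eps$. Their $q$-mass, summed over $i$, is at most $\eps\sum_i\nu_i\leq\eps$.\qedhere
\end{itemize}
\end{proof}

\subsection{The limit of the maximum divergence}

\begin{theorem}\label{thm:lower}
If $nk/2^n\to\kappa\in(0,1]$, then $\liminf_{n\to\infty}D(\M_{n,k})\geq1+\ell(\kappa)$.
\end{theorem}
\begin{proof}
Let $\varphi(a)=a$ for $0\leq a\leq1$ and $\varphi(a)=1+\log a$ for $a\geq1$. This function is concave and vanishes at $0$, so it is subadditive. It also satisfies
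\begin{equation}\label{eq:phi}
1+\log a\,\leq\,\varphi(a)\,\leq\,ta+\log_+(1/t)\qquad\text{for all }t>0.
\end{equation}
Fix $r\in\ZZ_{\geq0}$ and $0<\eps<1$. Put $\beta=2^{r+2}$, take $S$ from Lemma \ref{lem:sparse}, and let $s=|S|$. Let $q$ be round and let $\Lambda\geq0$. We apply \eqref{eq:phi} to $a=\Lambda q(x)$, with $t=1$ on $S_0$, with $t=\eps$ on $S_1$, and with $t=1/(\beta w(y(x)))$ on $S_2$. By Lemma \ref{lem:sparse} and Corollary \ref{cor:dyadic},
\begin{equation}\label{eq:one}
\sum_{x\in S}\varphi(\Lambda q(x))\,\leq\,\Lambda\Big(5\eps+\frac{1/e+\eps}\beta\Big)+\rho n\,G_\eps,
\end{equation}
where $G_\eps=2\eps\log(1/\eps)+(1+\eps)2^{r+1}\log2$.

Let $Q=\sum_{j=1}^k\lambda_jq_j$ with all $q_j$ round. Summing \eqref{eq:one} over $j$, with $\Lambda=e\beta s\lambda_j$, gives
$$\sum_{x\in S}\big(1+\log(e\beta s\,Q(x))\big)\,\leq\,\sum_{j=1}^k\sum_{x\in S}\varphi(e\beta s\lambda_jq_j(x))\,\leq\,s(1+6e\beta\eps)+k\rho n\,G_\eps.$$
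The left side equals $s\,(2+\log\beta-D(U_S\parallel Q))$. Allowing components that are not round changes the divergence by at most $1/n$. Therefore
$$D_{\M_{n,k}}(U_S)\,\geq\,1+\log\beta-6e\beta\eps-\frac{nk}{2^n}\cdot\frac{G_\eps}{1-\eps}-\frac1n.$$
Letting $n\to\infty$ and then $\eps\to0$ gives the lower bound $1+(r+2-2^{r+1}\kappa)\log2$. The maximum over $r$ is $1+\ell(\kappa)$ by \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Theorem \ref{thm:plateau} for $\kappa\geq1$ and Theorem \ref{thm:lower} for $\kappa\leq1$. If $\kappa>1$, then $k\geq c_n$ for large $n$ by \eqref{eq:kp}, and Proposition \ref{prop:upper}(a) gives $D(\M_{n,k})\leq1$. Suppose instead that $2^{-r-1}<\kappa\leq2^{-r}$, and put $c=c_{n-r-1}$. Then $k/c\to2^{r+1}\kappa\in(1,2]$. Proposition \ref{prop:upper}(b), applied with $\min(k,2c)$ hidden states, gives the upper bound $1+(r+2-2^{r+1}\kappa)\log2+o(1)$.
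\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Conditioning on the last coordinate shows that $K(n+1,\delta)\leq2K(n,\delta)$. So $K(n,\delta)/2^n$ converges. For $\delta<1$ the limit is positive by Theorem \ref{thm:plateau}.

In (b), put $\kappa=2^{-r}(1-\vartheta/2)$, so that $\delta=1+\ell(\kappa)$. The function $\ell$ is strictly decreasing on $(0,1]$, and $D(\M_{n,k})$ is nonincreasing in $k$. Hence Theorem \ref{thm:main} gives $K(n,\delta)\geq(\kappa-o(1))2^n/n$. For $\delta>1$ it also gives the matching upper bound. For $\delta=1$, use $K(n,1)\leq c_n$ and \eqref{eq:kp}.
\end{proof}

\section{Linear submodels and few hidden states}\label{sec:linear}
When $k$ is small, point masses do better than stars. The logarithmic Voronoi cells of a general model can be far from polyhedral \cite{Ale26}, so we pass to linear submodels, for which the reduction to vertices is available. Let $W$ be the Lambert function, defined for $z\geq0$ by $W(z)e^{W(z)}=z$.

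\begin{prop}\label{prop:lambert}
For all $n\geq1$ and $k\geq2$, we have $D(\M_{n,k})\leq W\big(2^n/(e(k-1))\big)$.
\end{prop}
\begin{proof}
Put $N=2^n$, $j=k-1$ and $\omega=W(N/(ej))$. We may assume $j<N$. Fix an ordering $x_1,\ldots,x_N$ of the cube. The chamber $\{p\in\Delta:p(x_1)\geq\cdots\geq p(x_N)\}$ is a simplex with vertices $v_s=U_{\{x_1,\ldots,x_s\}}$, and these chambers cover $\Delta$.

Let $\mathcal L\subset\M_{n,k}$ be the convex hull of $v_N$ and the point masses at $x_1,\ldots,x_j$. As $\mathcal L$ is convex, so is the function $D_{\mathcal L}$. It therefore suffices to bound $D_{\mathcal L}$ at the vertices $v_s$. For $s\leq j$ it vanishes. For $s=j+y$ with $y>0$,
$$D\Big(v_s\,\Big\|\,\frac jsv_j+\frac ysv_N\Big)\,\leq\,\frac ys\log\frac Ny\,\leq\,\frac{\omega y+Ne^{-\omega-1}}s\,=\,\omega.$$
The second inequality holds because $y\log(N/y)-\omega y$ has maximum $Ne^{-\omega-1}=j\omega$.
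\end{proof}

\begin{theorem}\label{thm:uniform}
For all $n\geq1$ and $k\geq2$,
$$\log\frac{2^n}{nk}-\log\log\big(4\log(ek)\big)-13\,\leq\,D(\M_{n,k})\,\leq\,\log_+\frac{2^n}{nk}+4.$$
\end{theorem}
\begin{proof}
We begin with the upper bound. Suppose that $k\leq2^{n/2}$. The number $\omega$ in the previous proof satisfies $\omega e^\omega\leq2^n/k$. If $\omega\geq n/8$, then $\omega\leq\log(8\cdot2^n/(nk))$. If $\omega<n/8$, we use $n/8\leq\log(2^{n/2}/n)+1$.

Suppose next that $k>2^{n/2}$, and let $m\leq n$ be maximal with $c_m\leq k$. Proposition \ref{prop:upper}(a) gives $D(\M_{n,k})\leq1+(n-m)\log2$. If $m<n$, then $2^{n/2}<k<c_{m+1}\leq2^{m+2}/(m+2)$. So $m+2>n/2$ and $2^{n-m}<8\cdot2^n/(nk)$. This proves the upper bound, since $1+\log8<4$.

The lower bound uses a tempered version of Shtarkov's sum of maximized likelihoods \cite{Sht87}. Put $\gamma=1/(2\log(ek))$ and $s=\lceil nk\log(2/\gamma)\rceil$. Let $x_1,\ldots,x_s$ be independent uniform points of the cube. For $I\subseteq\{1,\ldots,s\}$ define
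$$M_I\,=\,\max_{q\in\E_n}\,\prod_{i\in I}2^nq(x_i).$$
For $I\neq\varnothing$, the variable $\log M_I$ is a sum of $n$ independent copies of $Y=|I|(\log2-h(\hat t))$, where $\hat t$ is the mean of $|I|$ fair bits. Chernoff's bound gives $\Prob(Y\geq y)\leq2e^{-y}$, and so $\EE e^{(1-\gamma)Y}\leq2/\gamma$. Hence we can fix the points so that
$$Z\,:=\,\sum_I(2/k)^{|I|}M_I^{1-\gamma}\,\leq\,(1+2/k)^s(2/\gamma)^n\,\leq\,e^{3s/k}.$$
We have $(1+a)^{1-\gamma}\leq1+a^{1-\gamma}$ and $k^{\gamma-1}\leq2/k$. Expanding the product over $i$, we find that every $q\in\E_n$ satisfies
$$\sum_{i=1}^s\log\Big(1+\frac{2^nq(x_i)}k\Big)\,\leq\,\frac{\log Z}{1-\gamma}\,\leq\,\frac{6s}k.$$
Given $Q\in\M_{n,k}$, round its weights up to multiples of $1/k$. This gives $Q\leq\frac1k\sum_{j=1}^{2k}q_j$ with $q_j\in\E_n$, repetitions allowed. Since $\log\sum a_j\leq\sum\log(1+a_j)$, we obtain $\sum_i\log(2^nQ(x_i))\leq12s$. The empirical distribution $p$ of $x_1,\ldots,x_s$ has entropy at most $\log s$. Thus $D(p\parallel Q)\geq\log(2^n/s)-12$, and the lower bound follows from $s\leq2nk\log(2/\gamma)$.
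\end{proof}

For every fixed $k\geq2$ this gives $D(\M_{n,k})=n\log2-\log n+O(1)$, whereas $D(\M_{n,1})=(n-1)\log2$. We can now compare naive Bayes models with exponential families.

\begin{cor}\label{cor:compare}
\begin{itemize}
\item[(a)] Let $3\leq k=2^{o(n)}$. For large $n$, every exponential family $\mathcal F\subset\Delta$ of dimension at most $(n+1)k-1$ satisfies $D(\M_{n,k})\leq D(\mathcal F)-0.2$.
\item[(b)] Let $k=\lceil2^{n-r}/(n+1)\rceil$ with $r\in\ZZ_{\geq0}$ fixed. There is an exponential family $\mathcal F\subset\Delta$ of dimension at most $(n+1)k-1$ with $D(\M_{n,k})=D(\mathcal F)+1+o(1)$.
\end{itemize}
\end{cor}
\begin{proof}
We have $W(z)=\log z-\log\log z+o(1)$ as $z\to\infty$. In case (a), Proposition \ref{prop:lambert} therefore gives
$$D(\M_{n,k})\,\leq\,\log\frac{2^n}{(n+1)k}+\log\frac k{k-1}-\log(e\log2)+o(1).$$
Since $\log\frac32-\log(e\log2)<-0.22$, the claim follows from \eqref{eq:rauh}. In case (b), take a partition model with $2^{n-r}$ blocks of size $2^r$. It has dimension $2^{n-r}-1$ and maximum divergence $r\log2$. Now apply Theorem \ref{thm:main} with $\kappa=2^{-r}$.
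\end{proof}

Two finer questions remain open. We have not determined the value of the positive limit in Corollary \ref{cor:threshold}(a) for $0<\delta<1$. We also do not know whether the triply logarithmic term in Theorem \ref{thm:uniform} is needed. It can be replaced by a constant when $k$ is bounded and, by Theorem \ref{thm:main}, when $nk/2^n$ is bounded away from zero.

\end{document}
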